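\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}

\begin{document}
\sloppy

\title[Thin bases]{Sharp bounds for thin bases of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the extension of the Thin Tree Conjecture to binary codes, and show that the best thinness that $k$ disjoint bases guarantee in a rank-$r$ matroid is $(1+o(1))\frac{\log r}{\log r+k\log\log r}$.
\end{abstract}
\maketitle

\section{Introduction}

A set $X$ of elements of a matroid is \emph{$\alpha$-thin} if $|X\cap C|\le\alpha|C|$ for every cocircuit $C$. Goddyn's Thin Tree Conjecture~[\ref{G}] asserts that, for each $\alpha>0$, graphs with enough disjoint spanning trees have an $\alpha$-thin spanning tree. A recent preprint of OpenAI~[\ref{OAI}] proves it in the strong form: $k$ disjoint spanning trees give thinness $O(1/k)$.

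Oveis Gharan and Sahami~[\ref{OS}] proposed an extension to binary linear codes, in which spanning trees are replaced by \emph{hitting sets}, that is, sets of coordinates that meet the support of each nonzero codeword. In the column matroid of a generator matrix, the hitting sets are the spanning sets, and the supports of codewords are the disjoint unions of cocircuits. So, in matroid language, the weakest form of the extension is as follows.

\begin{conjecture}\label{conj}
There exist an integer $k$ and a real number $\alpha<1$ such that every binary matroid with $k$ disjoint bases has an $\alpha$-thin basis.
\end{conjecture}

This is false, even for matroids that are highly connected in the sense of Tutte.

\begin{theorem}\label{thm:counter}
For each integer $k\ge2$ and each $\alpha<1$, there is a $k$-connected binary matroid that has $k$ disjoint bases and no $\alpha$-thin basis.
\end{theorem}

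Any bound on thinness must therefore involve the rank, and our main result determines the right one. Let $\theta(k,r)$ be the least $\alpha$ such that every rank-$r$ matroid with $k$ disjoint bases has an $\alpha$-thin basis. All logarithms are to base $e$, and we write $\ell=\frac{\log r}{\log\log r}$.

\begin{theorem}\label{thm:main}
As $r\to\infty$ we have, uniformly in $k\ge1$,
\[
\theta(k,r)=(1+o(1))\,\frac{\ell}{k+\ell}.
\]
The same formula holds for the matroids representable over any given field.
\end{theorem}

Thus, for fixed $\alpha\in(0,1)$, the number of disjoint bases needed to force an $\alpha$-thin basis is $(\frac1\alpha-1+o(1))\ell$.

Asadpour, Goemans, M\k{a}dry, Oveis Gharan and Saberi~[\ref{AGMOS}] obtained thinness $O(\ell/k)$ for graphs by sampling a tree and counting small cuts. Analogous counts are available for codes, by Khanna, Putterman and Sudan~[\ref{KPS}], and for matroids, by Quanrud~[\ref{Q}]. Their argument therefore carries over, although for general matroids the count depends on the number of elements. The new features of Theorem~\ref{thm:main} are the lower bound and an upper bound that matches it asymptotically, for all matroids and all $k$. In particular, random sampling is optimal for matroids, although it is not for graphs.

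The construction and the outline of the upper bound are short enough to give now; the remaining verifications are in Section~\ref{sec:details}. The construction forces a basis to make $t$ choices, and assigns a separate small cocircuit to each possible outcome.

\begin{lemma}\label{lem:construction}
Let $k,q\ge2$ and $t\ge1$ be integers. Let $N$ be a matroid with $k$ disjoint bases that is represented, over a field $\mathbb F$, by a matrix with linearly independent rows. Suppose that the supports of $q^t$ of the rows are cocircuits of size at most $c$. Then there is an $\mathbb F$-representable matroid $M$ of rank $r(N)+t$, with $k$ disjoint bases, such that every basis of $M$ has at least $t$ elements in some cocircuit of size at most $c+t\lceil k/q\rceil$.
\end{lemma}

\begin{proof}
Label the given $q^t$ rows by the sequences $\sigma\in\{1,\dots,q\}^t$. Add new rows $1,\dots,t$ that are zero on $E(N)$. For each $i\in\{1,\dots,t\}$, add a set $A_i=\{a_{i,1},\dots,a_{i,k}\}$ of new columns. The column $a_{i,j}$ has a $1$ in the new row $i$, has a $1$ in each row $\sigma$ with $\sigma_i\equiv j\pmod q$, and is zero elsewhere. Let $M$ be the column matroid.

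A basis of $N$ together with one element of each $A_i$ gives a nonsingular block triangular matrix. So $M$ has rank $r(N)+t$ and has $k$ disjoint bases.

Let $C_\sigma$ be the support of row $\sigma$ in the new matrix; then $|C_\sigma|\le c+t\lceil k/q\rceil$. The complement of $C_\sigma$ is a proper flat. It contains a hyperplane of $N$ and, since $k,q\ge2$, an element of each $A_i$. Its rank is therefore $r(N)-1+t$, so $C_\sigma$ is a cocircuit.

Now let $B$ be a basis of $M$. The support of row $i$ is $A_i$, so $B$ contains some element $a_{i,j_i}$. If we choose $\sigma$ with $\sigma_i\equiv j_i\pmod q$ for each $i$, then $C_\sigma$ contains all $t$ of these elements.
\end{proof}

Let $N_{k,n}$ be the matroid represented by $k$ copies of the $n\times n$ identity matrix placed side by side. Applying the lemma with $q=c=k$ and $N=N_{k,k^t}$ gives a matroid in which no basis is $\alpha$-thin for any $\alpha<\frac{t}{k+t}$. Since $t$ is arbitrary, this already disproves Conjecture~\ref{conj}. For Theorem~\ref{thm:counter} we will take $N$ to be the cycle matroid of a suitable graph.

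We turn to the upper bound. A \emph{fractional basis} is a convex combination of incidence vectors of bases. For a vector $y$ and a set $X$, we write $y(X)=\sum_{a\in X}y_a$. In the next result the basis is drawn from one fractional basis and measured against another; this freedom accounts for the term $\ell$ in the denominator in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:key}
Let $\varepsilon>0$ and $K\ge1$, and let $r$ be sufficiently large in terms of $\varepsilon$ and $K$. If $x$ and $y$ are fractional bases of a rank-$r$ matroid and $x\le Ky$, then there is a basis $B$, contained in the support of $x$, such that $|B\cap C|\le(1+\varepsilon)\,\ell\,y(C)$ for every cocircuit $C$.
\end{theorem}

These two results give the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound we may assume that $k\ge2$, as the free matroid shows that $\theta(1,r)=1$. Let
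\[
q=\lceil\log r\rceil\qquad\text{and}\qquad t=\left\lfloor\frac{\log(r/2)}{\log q}\right\rfloor .
\]
For large $r$ we have $q^t\le r/2\le r-t$ and $t\le\ell$. Moreover $t/\ell\to1$ and $t/q\to0$. Applying Lemma~\ref{lem:construction} to $N_{k,r-t}$, over any field, gives
\[
\theta(k,r)\ge\frac{t}{k+t\lceil k/q\rceil}\ge\frac{t}{(1+t/q)(k+t)}\ge\frac{t/\ell}{1+t/q}\cdot\frac{\ell}{k+\ell}.
\]
The first factor on the right does not depend on $k$ and tends to $1$.

For the upper bound, fix $\varepsilon\in(0,1)$ and let $B_1,\dots,B_k$ be disjoint bases of a rank-$r$ matroid. Let $m=\lceil\varepsilon k\rceil$ and $\kappa=\varepsilon m+k-m$, and define fractional bases
\[
x=\frac1m\sum_{i\le m}\mathbf 1_{B_i}\qquad\text{and}\qquad
y=\frac1\kappa\Bigl(\varepsilon\sum_{i\le m}\mathbf 1_{B_i}+\sum_{i>m}\mathbf 1_{B_i}\Bigr).
\]
Since $\kappa\le k\le m/\varepsilon$, we have $x\le\varepsilon^{-2}y$. Let $B\subseteq B_1\cup\dots\cup B_m$ be the basis given by Theorem~\ref{thm:key} with $K=\varepsilon^{-2}$. The vector $\kappa y$ equals $\varepsilon$ on $B$ and is at most $1$ elsewhere, so every cocircuit $C$ satisfies
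\[
\kappa\,|B\cap C|\le(1+\varepsilon)\,\ell\,\bigl(|C|-(1-\varepsilon)|B\cap C|\bigr).
\]
Now $\kappa\ge(1-\varepsilon)k-1$, and $(\varepsilon-\varepsilon^2)\ell\ge1$ for large $r$. Hence
\[
\frac{|B\cap C|}{|C|}\le\frac{(1+\varepsilon)\ell}{\kappa+(1-\varepsilon^2)\ell}\le\frac{1+\varepsilon}{1-\varepsilon}\cdot\frac{\ell}{k+\ell}.
\]
This holds for all $k$ once $r$ is large in terms of $\varepsilon$.
\end{proof}

The basis in Theorem~\ref{thm:key} is chosen at random, using the swap rounding theorem of Chekuri, Vondr\'ak and Zenklusen~[\ref{CVZ}].

\begin{theorem}[Swap rounding]\label{thm:swap}
For each fractional basis $x$ of a matroid there is a random basis $B$ such that $\mathbb P(S\subseteq B)\le\prod_{a\in S}x_a$ for every set $S$ of elements.
\end{theorem}

In particular, $B$ lies in the support of $x$ with probability $1$.

We cannot take a union bound over the cocircuits. Indeed, in the uniform matroid $U_{2,2k}$ with $y=1/k$ on every element, there are $2k$ cocircuits of weight less than $2$, although the rank is only $2$. Instead we use one random set of small weight that has a reasonable chance of containing any given light cocircuit. The following lemma is proved in Section~\ref{sec:details}.

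\begin{lemma}\label{lem:container}
Let $y$ be a fractional basis of a matroid of rank $r\ge1$, and let $\mu>0$. There is a random set $U$ of elements, always satisfying $y(U)\le2\mu$, such that
\[
\mathbb P(C\subseteq U)\ge(e^2r)^{-\mu}
\]
for every cocircuit $C$ with $y(C)\le\mu$.
\end{lemma}

Testing the random basis against these sets bounds its chance of failure.

\begin{lemma}\label{lem:failure}
Let $x$ and $y$ be fractional bases of a matroid of rank $r\ge1$ with $x\le Ky$, and let $B$ be the random basis that Theorem~\ref{thm:swap} gives for $x$. For each $\beta>0$, the probability that some cocircuit $C$ satisfies $|B\cap C|>\beta\,y(C)$ is at most $\sum_{s\ge1}\rho^s$, where
\[
\rho=\frac{2eK}{\beta}\,(e^2r)^{1/\beta}.
\]
\end{lemma}

\begin{proof}
For each integer $s\ge1$, let $\mathcal F_s$ be the event that there is a cocircuit $C$ with $|B\cap C|=s$ and $y(C)\le s/\beta$. It is enough to show that $\mathbb P(\mathcal F_s)\le\rho^s$.

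Choose $U$ as in Lemma~\ref{lem:container} with $\mu=s/\beta$, independently of $B$. If we fix an outcome of $B$ in $\mathcal F_s$ and a cocircuit $C$ that witnesses it, then $|B\cap U|\ge s$ whenever $C\subseteq U$. Therefore
\[
\mathbb P(|B\cap U|\ge s)\ge(e^2r)^{-s/\beta}\,\mathbb P(\mathcal F_s).
\]
If instead we fix an outcome of $U$, then $x(U)\le2Ks/\beta$. So, by Theorem~\ref{thm:swap} and the inequality $s!\ge(s/e)^s$,
\[
\mathbb P\bigl(|B\cap U|\ge s\bigm|U\bigr)\le\sum_{\substack{S\subseteq U\\|S|=s}}\ \prod_{a\in S}x_a\le\frac{x(U)^s}{s!}\le\left(\frac{2eK}{\beta}\right)^s.
\]
Comparing the two estimates gives $\mathbb P(\mathcal F_s)\le\rho^s$.
\end{proof}

To obtain Theorem~\ref{thm:key} we need only check that $\rho\to0$ when $\beta=(1+\varepsilon)\ell$.

\section{Technical details}\label{sec:details}

The set $U$ comes from Karger's random contraction algorithm~[\ref{K93}], which we stop according to the remaining weight rather than the remaining rank. The only property of $y$ that we use is that every basis has at least $i$ elements outside a flat of corank $i$. Karger~[\ref{K98}] and Dong and Geelen~[\ref{DG}] bound the rank of a random sample from several bases by the same step-by-step estimate.

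\begin{proof}[Proof of Lemma~\ref{lem:container}]
Let $E$ be the ground set, and begin with the flat $F=\operatorname{cl}(\emptyset)$. As long as $y(E\setminus F)>2\mu$, choose an element $a\in E\setminus F$ with probability $y_a/y(E\setminus F)$, and replace $F$ with $\operatorname{cl}(F\cup\{a\})$. Each step increases the rank of $F$ by exactly one, so the process stops after at most $r$ steps. Let $U$ be the complement of the final flat; then $y(U)\le2\mu$.

Let $C$ be a cocircuit with $y(C)\le\mu$. If none of the chosen elements lies in $C$, then $F$ stays inside the hyperplane $E\setminus C$, and so $C\subseteq U$.

Consider a step taken when $F$ has rank $r-i$. Every basis has at least $i$ elements outside $F$, so $y(E\setminus F)\ge i$. Since the process has not stopped, we also have $y(E\setminus F)>2\mu$. So, whatever the earlier choices were, this step chooses an element of $C$ with probability at most
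\[
p_i=\min\left\{\frac\mu i,\frac12\right\}.
\]
The successive steps have $i=r,r-1,\dots$, and hence
\[
\mathbb P(C\subseteq U)\ge\prod_{i=1}^r(1-p_i)\ge\exp\Bigl(-\sum_{i=1}^rp_i-\sum_{i=1}^rp_i^2\Bigr),
\]
where we have used $1-p\ge e^{-p-p^2}$ for $0\le p\le\frac12$. Finally, $\sum_{i=1}^rp_i\le\mu(1+\log r)$ and
\[
\sum_{i=1}^rp_i^2\le\int_0^\infty\min\left\{\frac{\mu^2}{z^2},\frac14\right\}dz=\mu .
\]
Thus $\mathbb P(C\subseteq U)\ge e^{-\mu(2+\log r)}=(e^2r)^{-\mu}$.
\end{proof}

We can now finish the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Apply Lemma~\ref{lem:failure} with $\beta=(1+\varepsilon)\ell$. Since $r^{1/\beta}=(\log r)^{1/(1+\varepsilon)}$, we have
\[
\rho=\frac{2K\,e^{1+2/\beta}}{1+\varepsilon}\cdot\frac{\log\log r}{(\log r)^{\varepsilon/(1+\varepsilon)}}.
\]
For fixed $\varepsilon$ and $K$ this tends to $0$ as $r\to\infty$. Once $\rho<\frac12$, the failure probability is at most $\rho/(1-\rho)<1$, so some outcome of $B$ has the required properties.
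\end{proof}

Our last task is to make the counterexample highly connected. For a matroid $M$ with ground set $E$, let $\lambda_M(X)=r_M(X)+r_M(E\setminus X)-r(M)$. The matroid is \emph{$k$-connected} if
\[
\lambda_M(X)\ge\min\{|X|,\,|E\setminus X|,\,k-1\}\qquad\text{for all }X\subseteq E.
\]
We use four standard facts; see Oxley~[\ref{Ox}] for the first three and Wormald~[\ref{W}] for the last.
\begin{itemize}
\item If $N$ is a restriction of $M$, then $\lambda_M(X)\ge\lambda_N(X\cap E(N))$.
\item For $k\ge3$, the cycle matroid of a $k$-connected graph of girth at least $k$ is $k$-connected.
\item A $2k$-edge-connected graph has $k$ disjoint spanning trees.
\item For fixed $d\ge3$ and $g$, there are arbitrarily large $d$-regular $d$-connected graphs of girth at least $g$. (A random $d$-regular graph is $d$-connected with probability tending to $1$, and has girth at least $g$ with probability tending to a positive limit.)
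\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By increasing $k$ we may assume that $k$ is odd. Choose $t\ge3$ with $\frac{t}{2k+t}>\alpha$. Let $G$ be a $2k$-regular $2k$-connected graph of girth at least $k$ with more than $k^t$ vertices. Its cycle matroid $N$ is $k$-connected and has $k$ disjoint bases. Represent $N$ over $\mathrm{GF}(2)$ by the incidence matrix of $G$ with one row deleted. The rows are linearly independent and, since $G$ is $2$-connected, the support of each row is a cocircuit of size $2k$.

Let $M$ be the matroid constructed in the proof of Lemma~\ref{lem:construction}, with $q=k$ and $c=2k$, and let $E$ be its ground set. Then $M$ is binary, has $k$ disjoint bases, and has no $\alpha$-thin basis. We must show that it is $k$-connected.

Let $X\subseteq E$ and let $X_G=X\cap E(G)$. By symmetry between $X$ and $E\setminus X$, we may assume that $|X_G|\le|E(G)\setminus X_G|$. If $|X_G|\ge k-1$, then $\lambda_M(X)\ge\lambda_N(X_G)\ge k-1$. So we may assume that $|X_G|\le k-2$.

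\begin{claim}
The set $X$ is independent in $M$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that the columns of a nonempty set $Y\subseteq X$ sum to zero. Since $G$ has girth at least $k$, the set $Y$ is not contained in $X_G$, so it meets some $A_i$. Row $i$ shows that $|Y\cap A_i|$ is even. As $|A_i|=k$ is odd, there are $j$ and $j'$ with $a_{i,j}\in Y$ and $a_{i,j'}\notin Y$.

Let $v$ be the sum of the columns in $Y\setminus E(G)$. The entry $v_\sigma$ is the parity of the number of indices $h$ with $a_{h,\sigma_h}\in Y$. So $v_\sigma\ne v_{\sigma'}$ whenever $\sigma_i=j$, $\sigma'_i=j'$, and the sequences $\sigma$ and $\sigma'$ agree elsewhere. There are $k^{t-1}$ such pairs and they are disjoint, so $v$ has at least $k^{t-1}\ge k^2$ nonzero entries. However, $v$ is also the sum of the columns in $Y\cap E(G)$, so it has at most $2(k-2)$ nonzero entries. This is a contradiction.
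\end{proof}

The graph $G\setminus X_G$ is connected, so $E\setminus X$ contains a basis of $N$. It also meets all but at most $\lfloor|X|/k\rfloor$ of the sets $A_i$. Hence $r_M(E\setminus X)\ge r(M)-\lfloor|X|/k\rfloor$. Together with the claim, this gives
\[
\lambda_M(X)\ge|X|-\left\lfloor\frac{|X|}{k}\right\rfloor\ge\min\{|X|,\,k-1\},
\]
so $M$ is $k$-connected.
\end{proof}

\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{G}
L. A. Goddyn. Some Open Problems I Like. Online problem list (2004).

\item\label{OAI}
OpenAI. The Strong Thin Tree Conjecture. Preprint (2026), github.com/openai/math.

\item\label{OS}
S. Oveis Gharan, A. Sahami. Unweighted Code Sparsifiers and Thin Subgraphs. arXiv preprint (2025).

\item\label{AGMOS}
A. Asadpour, M. X. Goemans, A. M\k{a}dry, S. Oveis Gharan, A. Saberi. An $O(\log n/\log\log n)$-Approximation Algorithm for the Asymmetric Traveling Salesman Problem. Operations Research, 65 (2017), pp. 1043--1061.

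\item\label{KPS}
S. Khanna, A. Putterman, M. Sudan. Code Sparsification and its Applications. Proc. ACM--SIAM Symposium on Discrete Algorithms (2024).

\item\label{Q}
K. Quanrud. Quotient Sparsification for Submodular Functions. Proc. ACM--SIAM Symposium on Discrete Algorithms (2024).

\item\label{CVZ}
C. Chekuri, J. Vondr\'ak, R. Zenklusen. Dependent Randomized Rounding via Exchange Properties of Combinatorial Structures. Proc. IEEE Symposium on Foundations of Computer Science (2010), pp. 575--584.

\item\label{K93}
D. R. Karger. Global Min-Cuts in RNC, and Other Ramifications of a Simple Min-Cut Algorithm. Proc. ACM--SIAM Symposium on Discrete Algorithms (1993), pp. 21--30.

\item\label{K98}
D. R. Karger. Random Sampling and Greedy Sparsification for Matroid Optimization Problems. Mathematical Programming, 82 (1998), pp. 41--81.

\item\label{DG}
S. Dong, J. Geelen. Improved Bounds for Rota's Basis Conjecture. Combinatorica, 39 (2019), pp. 265--272.

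\item\label{Ox}
J. Oxley. Matroid Theory, second edition. Oxford University Press (2011).

\item\label{W}
N. C. Wormald. Models of Random Regular Graphs. Surveys in Combinatorics, 1999, Cambridge University Press, pp. 239--298.

\end{list}

\end{document}
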